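\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\mdim}{\mathrm{mdim}}
\newcommand{\dist}{\operatorname{dist}}

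\title{An embedding theorem for subshifts of compact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an analogue of Krieger's embedding theorem for subshifts on compact alphabets, with mean dimension in place of entropy. If a primitive semialgebraic transition set has simply connected spaces of loops, then its subshift, even the unilateral one, contains every system with the marker property whose mean dimension is less than half its own. This covers all infinite minimal systems below that bound. Connected loop spaces suffice when the subshift has a fixed point, and no connectivity is needed for extensions of aperiodic zero-dimensional systems. The constant $1/2$ is optimal for each of these subshifts, and in general simple connectivity cannot be weakened to connectivity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

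The entropy of a mixing subshift of finite type measures how much room it has. By Krieger's embedding theorem \cite{Kr}, such a subshift contains a copy of every aperiodic subshift of smaller entropy, whichever transitions are forbidden.

If the alphabet is a compact space and the transitions are prescribed by a closed relation, one obtains the subshifts of compact type studied by Friedland \cite{Fr}. Their entropy is typically infinite. Its role is taken over by Gromov's mean dimension \cite{Gro}, for which algebraic relations were among the first examples, and by the metric mean dimension of Lindenstrauss and Weiss \cite{LW}. Pessil \cite{Pes} showed that the latter behaves in several ways like the entropy of a subshift of finite type: it is the same for the unilateral and the bilateral subshift, and it is bounded in terms of spectral radii. We ask whether these dimensions also measure room. Does a subshift of compact type contain all systems of sufficiently small mean dimension, and how small is small enough?

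For the full shift on a cube this is the embedding problem of mean dimension theory. Lindenstrauss \cite{Lin} proved that a minimal system of mean dimension less than $q/36$ embeds in $([0,1]^q)^\ZZ$. Gutman and Tsukamoto reached the bound $q/2$, first for extensions of aperiodic subshifts \cite{GT14} and then for minimal systems \cite{GT20}, and this bound is optimal \cite{LT}. Gutman, Qiao and Tsukamoto \cite{GQT} extended the result to systems with the marker property. Without that property it fails \cite{DL}, and Shi \cite{Shi} recently proved a version for all systems in terms of the dimension introduced by Meyerovitch \cite{Mey}.

These proofs perturb an observable $f$ inside a convex set of functions. Once $(f(x),f(Tx))$ is required to lie in a given relation, the admissible observables no longer form a convex set, and there may be none at all. Embedding theorems for constrained targets are known when the source is symbolic, measurable or Borel \cite{QS,Bur,CM}, since its orbits can then be cut into blocks and coded block by block. The orbits of a minimal system on a continuum cannot be cut continuously in this way.

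In this paper we determine the optimal bound for a large class of nonlinear targets (Theorems~\ref{A} and~\ref{B}), and we show that it comes with a topological condition which has no counterpart on finite alphabets (Theorem~\ref{C}). The main new step is to cut orbits by a continuous function so that at most two consecutive cuts are only partially present. Coding the resulting blocks is then a two-dimensional extension problem in a space of words. The information stored in the blocks comes from the band-limited coding of \cite{GQT}, which we quote without proof.

The rest of this section contains the statements and some examples. Section~\ref{prelim} lists the results we quote. Sections~\ref{words} and~\ref{cutting} deal with the target and the source, respectively, and Sections~\ref{proofA}, \ref{proofB} and~\ref{proofC} contain the proofs of the three theorems.

\subsection{Subshifts of compact type as targets}
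Let $M$ be a compact metric space and $\Ga\subset M\times M$ a nonempty closed set. For $\KK=\ZZ$ or $\KK=\NN=\{0,1,\dots\}$, the shift $\sigma$ acts on
$$\Ga_\KK=\{(x_i)_{i\in\KK}\colon (x_i,x_{i+1})\in\Ga\ \text{ for all } i\},$$
which we endow with the metric $d^\KK(x,y)=\sup_i 2^{-|i|}\dist(x_i,y_i)$. The space of \emph{words} of length $n$ is
$$W_n=\{(x_0,\dots,x_n)\in M^{n+1}\colon (x_i,x_{i+1})\in\Ga\ \text{ for } 0\le i<n\},$$
and $W_n(x,y)$ consists of those which begin with $x$ and end with $y$. The elements of $L_n(a)=W_n(a,a)$ are the \emph{loops} at the letter $a$.

We call $\Ga$ \emph{primitive} if there is $m\ge1$ such that $W_m(x,y)\neq\emptyset$ for all $x,y\in M$. On a finite alphabet this is the usual notion for a transition matrix. We call $\Ga$ \emph{semialgebraic} if $M$ and $\Ga$ are semialgebraic subsets of Euclidean spaces, with the Euclidean distance. Real and complex algebraic relations on projective varieties are of this kind, and so are piecewise linear relations on polyhedra. For a primitive semialgebraic relation all the dimensions of interest are given by counting parameters (Proposition~\ref{formula}):
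\begin{equation}\label{D}
\mdim(\Ga_\ZZ,\sigma)=\mdim_M(\Ga_\KK,d^\KK,\sigma)=D(\Ga),\qquad\text{where } D(\Ga)=\lim_{n\to\infty}\frac{\dim W_n}{n}.
\end{equation}

A \emph{system} $(X,T)$ is a compact metric space with a homeomorphism, and an \emph{embedding} is a continuous equivariant injection. A system has the \emph{marker property} if for every $R$ there is an open set $U$ such that $U\cap T^{-i}U=\emptyset$ for $0<i<R$ and $\bigcup_{i\in\ZZ}T^iU=X$. Infinite minimal systems have this property, and so do aperiodic finite-dimensional systems \cite[Theorem 6.1]{Gut}.

\begin{maintheorem}\label{A}
Let $\Ga$ be a primitive semialgebraic relation, and let $(X,T)$ be a system with the marker property such that
$$\mdim(X,T)<\tfrac12\,\mdim(\Ga_\ZZ,\sigma).$$
Assume one of the following conditions.
\begin{itemize}
\item[(H1)] For some letter $a$, the space $L_n(a)$ is simply connected for all large $n$.
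\item[(H2)] For some letter $a$ with $(a,a)\in\Ga$, the space $L_n(a)$ is connected for all large $n$.
\item[(H3)] $(X,T)$ has an aperiodic zero-dimensional factor.
\end{itemize}
Then $(X,T)$ embeds in $\Ga_\NN$, and hence also in $\Ga_\ZZ$.
\end{maintheorem}

Here simply connected spaces are understood to be path connected. The last assertion holds because an embedding in $\Ga_\NN$ has the form $x\mapsto(f(T^ix))_{i\ge0}$, and we may let $i$ run over $\ZZ$. Theorem~\ref{general} gives a version for closed relations on arbitrary compact alphabets.

The conditions on loops can be checked on words of a single length.

\begin{proposition}\label{criterion}
Let $\Ga$ be semialgebraic. Suppose that, for some $m\geq1$, the alphabet $M$ and all the sets $W_m(x,y)$ are nonempty and connected (respectively, simply connected). Then $L_n(a)$ is connected (respectively, simply connected) for every $a\in M$ and $n\ge 2m$.
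\end{proposition}

\begin{example}
Let $M$ be the unit sphere $S^q$, with $q\ge4$, and $\Ga=\{(x,y)\colon x\perp y\}$. There are no fixed points. Each $W_2(x,y)$ is a sphere of dimension at least $2$, so (H1) holds, and $\dim W_n=q+n(q-1)$. Hence every infinite minimal system of mean dimension less than $(q-1)/2$ admits a continuous map $f\colon X\to S^q$ such that $f(x)\perp f(Tx)$ for all $x$, and such that the sequence $f(x),f(Tx),\dots$ determines $x$.
\end{example}

\begin{example}
Let $\Ga\subset\CC\PP^q\times\CC\PP^q$ be defined by $c$ bihomogeneous equations of positive bidegrees, where $2c<q$. No smoothness or genericity is assumed. Each $W_2(x,y)$ is defined in $\CC\PP^q$ by $2c\leq q-1$ equations, so it is nonempty and connected \cite{FL}. Since $\Ga$ meets the diagonal, (H2) holds. The complex dimension of $W_n$ is at least $(n+1)q-nc$, so $D(\Ga)\ge2(q-c)$. Thus every infinite minimal system of mean dimension less than $q-c$ is conjugate to a set of orbits of this correspondence.
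\end{example}

\begin{example}
Let $M=[0,1]$ and $\Ga=\{(x,y)\colon xy=0\}$, a continuous version of the golden mean shift. The spaces $L_n(0)$ are star-shaped and $D(\Ga)=1/2$, so the bound in Theorem~\ref{A} is $1/4$.
\end{example}

\subsection{Sharpness}
The marker property cannot be replaced by aperiodicity. Indeed, the free system of mean dimension zero constructed by Dranishnikov and Levin \cite{DL} embeds in no cubical shift, and so in no semialgebraic subshift. The constant $1/2$ cannot be improved for any target. For cubes this is due to Lindenstrauss and Tsukamoto \cite{LT}.

\begin{maintheorem}\label{B}
Let $\Ga$ be a primitive semialgebraic relation and $\eta>0$. There is a minimal system with an aperiodic zero-dimensional factor and mean dimension less than $\frac12D(\Ga)+\eta$ which does not embed in $\Ga_\ZZ$.
\end{maintheorem}

\begin{corollary}
Let $\Ga$ be a primitive semialgebraic relation satisfying \emph{(H1)} or \emph{(H2)}, and let $\KK=\NN$ or $\ZZ$. The largest $t$ such that every infinite minimal system of mean dimension less than $t$ embeds in $\Ga_\KK$ is
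$$t=\tfrac12\,\mdim_M(\Ga_\KK,d^\KK,\sigma).$$
The same is true for every primitive semialgebraic $\Ga$ if one considers only minimal systems with an aperiodic zero-dimensional factor.
\end{corollary}

Finally, the three conditions in Theorem~\ref{A} cannot be replaced by the connectedness of the loop spaces alone.

\begin{maintheorem}\label{C}
There is a primitive semialgebraic relation $\Ga$ with $D(\Ga)=1$ and a letter $a$ such that $L_n(a)$ is connected for all $n\ge2$, but no minimal homeomorphism of $S^3$ admits a continuous equivariant map to $\Ga_\NN$ or $\Ga_\ZZ$.
\end{maintheorem}

Minimal diffeomorphisms of $S^3$ exist \cite{FH}, and their mean dimension is zero.

\section{Preliminaries}\label{prelim}

\subsection{Mean dimension}
Let $(X,T)$ be a system with metric $d$, and put $d_n(x,y)=\max_{0\le i<n}d(T^ix,T^iy)$. Let $w(n,\ep)$ be the least dimension of a polyhedron which receives a continuous map from $X$ whose fibres have $d_n$-diameter less than $\ep$. Let $S(n,\ep)$ be the least number of sets of $d_n$-diameter at most $\ep$ which cover $X$, and $h_\ep=\lim_n\frac1n\log S(n,\ep)$. Then
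$$\mdim(X,T)=\lim_{\ep\to0}\lim_{n\to\infty}\frac{w(n,\ep)}{n},\qquad \mdim_M(X,d,T)=\lim_{\ep\to0}\frac{h_\ep}{\log(1/\ep)}.$$
Upper and lower metric mean dimensions are defined by the upper and lower limits.

We use the following facts from \cite{LW}. Mean dimension is monotone under embeddings, subadditive under products, zero on finite-dimensional spaces, and at most the lower metric mean dimension. It satisfies $\mdim(X,T^n)=n\,\mdim(X,T)$. Finally, $\mdim(K^\ZZ,\sigma)\le\dim K$, with equality when $K$ is a cube.

\subsection{Band-limited functions}
For $b>0$, let $\cB(b)$ be the space of continuous functions $\varphi\colon\RR\to[-1,1]$ whose Fourier transform is supported in $[-b/2,b/2]$. It carries the topology of locally uniform convergence and the shift $\varphi\mapsto\varphi(\cdot+1)$. By the Paley--Wiener theorem, each $\varphi\in\cB(b)$ extends to an entire function with $|\varphi(z)|\le Ce^{\pi b|\operatorname{Im}z|}$.

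\begin{theorem}[{\cite[Main Theorem 2]{GQT}}]\label{gqt}
A system with the marker property and mean dimension less than $b/2$ embeds in $\cB(b)$.
\end{theorem}

The next statement is part of Levinson's theorem on the density of zeros.

\begin{theorem}[{\cite[Section III.H]{Koo}}]\label{levinson}
Let $F\not\equiv0$ be an entire function with $|F(z)|\le Ce^{\pi b|\operatorname{Im}z|}$. Then
$$\limsup_{t\to\infty}\frac{\#\{s\in[0,t]\colon F(s)=0\}}{t}\le b.$$
\end{theorem}

\subsection{Semialgebraic sets}
A compact semialgebraic set is homeomorphic to a polyhedron. A semialgebraic set of dimension $\ell$ contains a topological $\ell$-cube. Semialgebraic maps do not raise dimension, and injective ones preserve it. A semialgebraic map $A\to B$ has a fibre of dimension at least $\dim A-\dim B$. For all this see \cite{BCR}. A compact semialgebraic set of dimension $\ell$ can be covered by $C\ep^{-\ell}$ sets of diameter at most $\ep$, for $0<\ep<1$ \cite[Chapter 5]{YC}.

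We also need a special case of Smale's Vietoris theorem.

\begin{theorem}[\cite{Sm}]\label{smale}
Let $f\colon A\to B$ be a continuous surjection. Suppose that $A$, $B$ and all fibres are homeomorphic to compact polyhedra, and that $B$ and the fibres are connected. Then $A$ is connected and $f$ induces a surjection on fundamental groups. If the fibres are simply connected, it induces an isomorphism.
\end{theorem}

\section{Words of a semialgebraic relation}\label{words}

In this section $\Ga$ is primitive and semialgebraic, $m$ is as in the definition of primitivity, $a$ is any letter and $L_n=L_n(a)$. Every letter has a successor and a predecessor. Hence every word extends in both directions, $W_n(x,y)\ne\emptyset$ for $n\ge m$, and $\dim W_n$ is nondecreasing. Since $W_{n+k}$ embeds in $W_n\times W_k$, the limit $D=D(\Ga)$ in \eqref{D} exists.

\subsection{Counting parameters}
Some fibre $W_{n-2m}(x,y)$ of the endpoint map $W_{n-2m}\to M\times M$ has dimension at least $\dim W_{n-2m}-2\dim M$. Attaching to it a fixed word of $W_m(a,x)$ and a fixed word of $W_m(y,a)$ embeds this fibre in $L_n$. Therefore
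\begin{equation}\label{loops}
\lim_{n\to\infty}\frac{\dim L_n}{n}=D.
\end{equation}

\begin{proposition}\label{formula}
The equalities \eqref{D} hold.
\end{proposition}

\begin{proof}
The space $L_n$ contains a cube of dimension $\dim L_n$, and concatenation of loops embeds the full shift on this cube in $(\Ga_\ZZ,\sigma^n)$. By \eqref{loops}, $\mdim(\Ga_\ZZ,\sigma)\ge D$.

Conversely, cover $W_n$ by $C_n\ep^{-\dim W_n}$ sets of diameter at most $\ep$. To locate a sequence up to $\ep$ in the metric $d^\ZZ_k$, it is enough to locate $k/n+O_\ep(1)$ consecutive words of length $n$. So $h_\ep\le\frac1n\log(C_n\ep^{-\dim W_n})$, and the upper metric mean dimension of $\Ga_\ZZ$ is at most $\dim W_n/n$ for every $n$. This proves \eqref{D} for $\KK=\ZZ$. The unilateral and bilateral metric mean dimensions agree by \cite{Pes}.
\end{proof}

\subsection{Cubes of loops without overlaps}
Say that a set $C\subset W_N$ is \emph{non-overlapping} if
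$$(v_p,\dots,v_N)\ne(v'_0,\dots,v'_{N-p})\qquad\text{for all } v,v'\in C\text{ and } 1\le p\le 3N/4.$$

\begin{lemma}\label{cube}
Suppose that $D>0$. For every large multiple $N$ of $4$, the space $L_N$ contains a non-overlapping cube of dimension $\dim L_N$.
\end{lemma}

\begin{proof}
Let $P_p$ be the set of words in $W_N$ with $v_{i+p}=v_i$ for $0\le i\le N-p$. Such a word is determined by its first $p+1$ letters. So, for $p\le 3N/4$ and $N$ large, \eqref{loops} gives
$$\dim P_p\le\dim W_{3N/4}=(\tfrac34+o(1))DN<\dim L_N.$$
Hence $L_N\setminus\bigcup_{p\le3N/4}P_p$ contains a cube of dimension $\dim L_N$. Let $w$ be its centre. The pairs $(v,v')$ which overlap for some $p\le3N/4$ form a closed set not containing $(w,w)$. A small subcube around $w$ is therefore non-overlapping.
\end{proof}

\subsection{Proof of Proposition~\ref{criterion}}
We apply Theorem~\ref{smale} repeatedly. The words of length $m$ starting at a given letter map onto $M$ with connected fibres, so they form a connected set. By truncation, the same is true for every length $s\le m$.

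The endpoint map $W_m\to M\times M$ shows that $W_m$ is connected (respectively, simply connected). For $0\le s\le m$, the truncation $W_m\to W_s$ is onto with connected fibres, so $W_s$ has the same property.

Write $n=jm+s$ with $j\ge2$ and $0\le s<m$. Recording the subword $(x_m,\dots,x_{m+s})$ and the letters $x_{im+s}$, for $2\le i\le j-1$, defines a surjection $L_n\to W_s\times M^{j-2}$. Its fibres are products of $j$ sets of the form $W_m(x,y)$, and the proposition follows. \qed

\section{Cutting orbits into loops}\label{cutting}

\subsection{The cutting function}
Let $\chi\colon X\to[0,1]$ be continuous, $N\geq1$ and $x\in X$. An integer $i$ is a \emph{cut} of $x$ if $\chi(T^ix)>0$, and a \emph{firm cut} if $\chi(T^ix)=1$. If $i$ and $i+N$ are both firm cuts, we call the interval $[i,i+N)$ a \emph{tile} of $x$. All intervals are intervals of integers.

\begin{lemma}\label{cut}
Let $(X,T)$ have the marker property, and let $N\ge1$ and $\ep>0$. There is a continuous function $\chi\colon X\to[0,1]$ such that, for every $x\in X$:
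\begin{itemize}
\item[(a)] distinct cuts are at least $N$ apart;
\item[(b)] an interval with no firm cut has fewer than $4(N+1)$ elements and contains at most two cuts;
\item[(c)] the positive integers which lie in no tile have upper density at most $\ep$.
\end{itemize}
Under \emph{(H3)}, the function $\chi$ may be chosen with values in $\{0,1\}$.
\end{lemma}

\begin{proof}
Choose $\delta>0$ with $1/\delta$ an integer at least $4$, and an integer $R\ge10N$, such that $14\delta+28N/R\le\ep$.

\smallskip\noindent\textbf{Step 1: a clock.}
This step is Lindenstrauss's topological Rokhlin lemma \cite{Lin}; see also \cite{Gut}. Let $U$ be given by the marker property for $R$. By compactness there are a closed set $F\subset U$ and an integer $L$ with $\bigcup_{i=1}^LT^iF=X$. Take continuous functions $\rho,u\colon X\to[0,1]$ such that $\rho=1$ on $F$, $u=1$ wherever $\rho>0$, and $u=0$ outside $U$. The sum
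$$r(x)=\sum_{k\ge1}\ \prod_{j=1}^k\big(1-\rho(T^{-j}x)\big)$$
has at most $L$ nonzero terms, so it is continuous, and $r(Tx)=(1-\rho(x))(1+r(x))$. In particular,
\begin{equation}\label{clock}
r(Tx)=r(x)+1\qquad\text{unless } u(x)=1.
\end{equation}
Fix $x$. We call $\tau$ a \emph{marker} if $u(T^\tau x)>0$, and a \emph{reset} if $u(T^\tau x)=1$. Distinct markers are at least $R$ apart.

\smallskip\noindent\textbf{Step 2: cuts between resets.}
Let $h\colon\RR\to[0,1]$ have period $N+\delta$, vanish at $0$ and on $[1,N+\delta]$, equal $1$ on $[\delta/3,1-\delta/3]$, and be affine on the two remaining intervals. Call $i$ a \emph{slot} if
$$r(T^ix)=j(N+\delta)+\theta\qquad\text{for some } j\in\ZZ\text{ and }\theta\in[0,1).$$
Then $h(r(T^ix))=h(\theta)$, while $h(r(T^ix))=0$ if $i$ is not a slot.

Consider an interval on which $r(T^ix)-i$ is constant. If a slot has parameter $\theta$, the next one has parameter $\theta-\delta$ modulo $1$. It occurs $N$ steps later if $\theta\ge\delta$, and $N+1$ steps later otherwise. So the parameters of $1/\delta$ consecutive slots are equally spaced modulo $1$. Among such slots, at most one has $h(\theta)<1$, and at most two have $\theta\notin[\delta,1-\delta/3]$. We call slots of the latter kind \emph{exceptional}.

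\smallskip\noindent\textbf{Step 3: cuts near a marker.}
As $u$ grows from $0$ to $1$ at a marker, we first erase the slot to its left, then the slot to its right, and finally insert a cut at the marker itself. Put $\alpha(s)=\max\{0,1-3s\}$ and $\beta(s)=\min\{1,\max\{0,2-3s\}\}$, and define
\begin{align*}
e(x)&=\prod_{0\le i<N}\alpha\big(u(T^ix)\big)\prod_{0<i<N}\beta\big(u(T^{-i}x)\big),\\
\chi(x)&=e(x)\,h(r(x))+\max\{0,\,3u(x)-2\}.
\end{align*}
For a marker $\tau$ with $s=u(T^\tau x)$, the factor $e(T^ix)$ equals $\alpha(s)$ for $i\in(\tau-N,\tau]$ and $\beta(s)$ for $i\in(\tau,\tau+N)$. We call these two intervals the halves of the \emph{zone} of $\tau$. Outside the zones, $e(T^ix)=1$. If $s>2/3$, then $e$ vanishes on the whole zone. Hence $0\le\chi\le1$, and every reset is a firm cut.

\smallskip\noindent\textbf{Step 4: verification.}
Suppose that $i<i'$ are cuts with $i'-i<N$. No integer in $[i,i']$ is a marker with $s>2/3$, since its zone would contain both $i$ and $i'$, but only one cut. So $i$ and $i'$ are slots, and $r(T^kx)-k$ is constant on $[i,i']$ by \eqref{clock}. This contradicts Step 2 and proves (a).

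Let $J$ be an interval with no firm cut and at most $4(N+1)$ elements. It contains no reset, so $r(T^ix)-i$ is constant on it. As $R\ge10N$, it meets the zone of at most one marker $\tau$, and each half of this zone contains at most one slot of $J$. Among four consecutive slots of $J$, one would therefore have $h=e=1$ and be a firm cut. So $J$ contains at most three slots, and it has fewer than $4(N+1)$ elements. This also rules out longer intervals with no firm cut.

At most one slot of $J$ has $0<h<1$. Any other cut in $J$ is a slot in the left half of the zone, a slot in the right half, or $\tau$ itself. These cases require $0<s<1/3$, $1/3<s<2/3$ and $2/3<s<1$, respectively, so at most one of them occurs. This proves (b).

If $i$ is more than $3N$ away from all markers and exceptional slots, the two consecutive slots around it are firm cuts at distance $N$. So $i$ lies in a tile. A stretch of length $k$ between consecutive markers contains at most $2\delta k/N+3$ exceptional slots. Thus markers and exceptional slots together have upper density at most $2\delta/N+4/R$. Since $(6N+1)(2\delta/N+4/R)\le14\delta+28N/R$, we obtain (c).

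Under (H3), the zero-dimensional factor has the marker property, and its marker sets can be taken clopen. Let $F=U$ be the preimage of such a set, and let $\rho=u$ be its indicator function. Then $r$ takes integer values, the parameter of every slot is a multiple of $\delta$, and $\chi$ takes only the values $0$ and $1$.
\end{proof}

\subsection{From cuts to admissible sequences}
Now let $\Ga$ be a closed relation on any compact metric space, fix a letter $a$, and write $L_n=L_n(a)$. Concatenation along the common letter $a$ is an associative product $L_n\times L_k\to L_{n+k}$. The maps in the next proof are the first stages of a homotopy coherent homomorphism in the sense of Stasheff \cite{St}.

\begin{lemma}\label{carrier}
Let $\chi\colon X\to[0,1]$ be a continuous function satisfying \emph{(a)} and \emph{(b)}, and let $w_n\in L_n$ be given for all $n\ge N$. Suppose that one of the following holds:
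\begin{itemize}
\item[(1)] $L_n$ is simply connected for all $n\ge N$;
\item[(2)] every $w_n$ is the constant word $(a,\dots,a)$;
\item[(3)] $\chi$ takes only the values $0$ and $1$.
\end{itemize}
Then there is a continuous equivariant map $\Psi\colon X\to\Ga_\ZZ$ such that $\Psi(x)$ spells $w_N$ on $[i,i+N]$ whenever $i$ and $i+N$ are firm cuts of $x$.
\end{lemma}

\begin{proof}
In case (2), let $\Psi$ be constant.

In case (1), choose for all $n_1,n_2\ge N$ a path $F_{n_1,n_2}\colon[0,1]\to L_{n_1+n_2}$ from $w_{n_1+n_2}$ to $w_{n_1}w_{n_2}$. For $n_1,n_2,n_3\ge N$, define $F=F_{n_1,n_2,n_3}$ on the boundary of $[0,1]^2$ by
\begin{align*}
F(0,t)&=F_{n_1+n_2,\,n_3}(t), & F(1,t)&=w_{n_1}F_{n_2,n_3}(t),\\
F(s,0)&=F_{n_1,\,n_2+n_3}(s), & F(s,1)&=F_{n_1,n_2}(s)\,w_{n_3}.
\end{align*}
These formulas agree at the corners. By simple connectivity, $F$ extends to a continuous map $[0,1]^2\to L_{n_1+n_2+n_3}$. Thus, for each of our maps, setting a parameter to $0$ merges two adjacent lengths, and setting it to $1$ gives a concatenation.

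Let $i<i'$ be consecutive firm cuts of $x$. By (a) and (b), the cuts between them divide $[i,i']$ into at most three intervals, each of length at least $N$. According to the number of intervals, let $\Psi(x)$ spell
$$w_{n_1},\qquad F_{n_1,n_2}(s)\qquad\text{or}\qquad F_{n_1,n_2,n_3}(s,t)$$
on $[i,i']$. Here the $n_j$ are the lengths, and $s,t$ are the values of $\chi$ at the intermediate cuts. This defines an equivariant map to $\Ga_\ZZ$ with the required property. In case (3) there are no intermediate cuts, so the same definition uses only the words $w_n$.

To check continuity, let $x_k\to x$. By (b), after passing to a subsequence we may assume that the $x_k$ have the same consecutive firm cuts $i\le0<i'$ and the same cuts between them. Then $i$ and $i'$ are firm cuts of $x$, and every cut of $x$ between them is a cut of $x_k$. The word of $\Psi(x_k)$ on $[i,i']$ is the value of one fixed map at parameters which converge to the corresponding values of $\chi$ along the orbit of $x$. Some of these limits may be $0$ or $1$. By the boundary conditions above, the limit word is in all cases the word of $\Psi(x)$ on $[i,i']$. Hence $x\mapsto\Psi(x)_0$ is continuous, and so is $\Psi$.
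\end{proof}

\section{Proof of Theorem~\ref{A}}\label{proofA}

We prove a more general statement, in which the alphabet need not be semialgebraic.

\begin{theorem}\label{general}
Let $\Ga$ be a closed relation on a compact metric space, $a$ a letter, and $N$ a multiple of $4$ such that $L_n=L_n(a)$ is nonempty for all $n\ge N$. Let $\iota\colon[-1,1]^\ell\to L_N$ be a continuous injection with non-overlapping image, and let $(X,T)$ have the marker property. Assume one of the following:
\begin{itemize}
\item[(1)] $L_n$ is simply connected for all $n\ge N$;
\item[(2)] $(a,a)\in\Ga$ and $L_N$ is path connected;
\item[(3)] $(X,T)$ has an aperiodic zero-dimensional factor.
\end{itemize}
Let $b<\ell/N$, and let $x\mapsto\varphi_x$ be a continuous equivariant map from $X$ to $\cB(b)$. Then there is a continuous equivariant map $\Phi\colon X\to\Ga_\ZZ$ such that
$$\Phi(x)_i=\Phi(x')_i\ \text{ for all } i\ge0\qquad\Longrightarrow\qquad\varphi_x=\varphi_{x'}.$$
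\end{theorem}

\begin{proof}
Choose $\ep>0$ with $b<(1-3\ep)\ell/N$, and let $\chi$ be given by Lemma~\ref{cut}, with values in $\{0,1\}$ in case (3). Tiles will always refer to $\chi$.

\smallskip\noindent\textbf{Step 1: the construction.}
In cases (1) and (3), put $w_N=\iota(0)$ and choose $w_n\in L_n$ arbitrarily for $n>N$. In case (2), let all $w_n$ be constant words. In every case $\iota$ is homotopic to the constant map with value $w_N$. So there is a continuous map
$$\kappa\colon[0,1]\times[-1,1]^\ell\to L_N,\qquad\kappa(0,v)=w_N,\qquad\kappa(1,v)=\iota(v).$$
The function $\min\{2\chi,1\}$ has the same cuts as $\chi$, and every firm cut of $\chi$ remains firm. Hence it satisfies (a) and (b). Let $\Psi$ be the map which Lemma~\ref{carrier} associates with this function, and define
\begin{align*}
\psi(x)&=\max\big\{0,\ 2\min\{\chi(x),\chi(T^Nx)\}-1\big\},\\
v(x)&=\big(\varphi_x(jN/\ell)\big)_{0\le j<\ell}\in[-1,1]^\ell.
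\end{align*}
Whenever $\psi(T^ix)>0$, the sequence $\Psi(x)$ spells $w_N$ on $[i,i+N]$. By (a), two such intervals share at most an endpoint. We obtain $\Phi(x)\in\Ga_\ZZ$ by replacing each of these copies of $w_N$ with the loop $\kappa(\psi(T^ix),v(T^ix))$. The map $\Phi$ is equivariant.

For $0<j<N$, the open sets $O_j=\{x\colon\psi(T^{-j}x)>0\}$ are pairwise disjoint. On $O_j$, the letter $\Phi(x)_0$ is the $j$-th letter of $\kappa(\psi(T^{-j}x),v(T^{-j}x))$. Outside their union it is $\Psi(x)_0$. On the boundary of $O_j$, both expressions equal the $j$-th letter of $w_N$, by continuity. Therefore $\Phi$ is continuous. By construction,
\begin{equation}\label{tile}
\Phi(x)\text{ spells }\iota(v(T^ix))\text{ on }[i,i+N]\quad\text{whenever $[i,i+N)$ is a tile of }x.
\end{equation}

\smallskip\noindent\textbf{Step 2: points with the same image share most tiles.}
Suppose that $\Phi(x)_i=\Phi(x')_i$ for all $i\ge0$. Let $A$ and $A'$ be the sets of left endpoints of the tiles of $x$ and $x'$. By (c), the lower density of $A$ in $\NN$ is at least $(1-\ep)/N$.

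Take $i\in A\setminus A'$ with $i\ge N$. By \eqref{tile} and the non-overlapping property, no element of $A'$ lies within $3N/4$ of $i$. So none of the $N/2$ integers in $[i+N/4,\,i+3N/4)$ lies in a tile of $x'$. These intervals are disjoint for different $i$. Applying (c) to $x'$, we find that $A\setminus A'$ has upper density at most $2\ep/N$ in $\NN$. Hence $A\cap A'$ has lower density at least $(1-3\ep)/N$.

\smallskip\noindent\textbf{Step 3: the shared tiles determine the function.}
If $i\in A\cap A'$ and $i\ge0$, then \eqref{tile} and the injectivity of $\iota$ give $v(T^ix)=v(T^ix')$. That is, $\varphi_x-\varphi_{x'}$ vanishes at the $\ell$ points $i+jN/\ell$, $0\le j<\ell$. All these points are distinct, so the positive zeros of $\varphi_x-\varphi_{x'}$ have lower density at least $(1-3\ep)\ell/N>b$. By Theorem~\ref{levinson}, $\varphi_x=\varphi_{x'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
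By Proposition~\ref{formula}, we may choose $b$ with $2\,\mdim(X,T)<b<D(\Ga)$. Theorem~\ref{gqt} provides an embedding $x\mapsto\varphi_x$ of $(X,T)$ in $\cB(b)$. Let $a$ be the letter in (H1) or (H2), or any letter under (H3). By \eqref{loops} and Lemma~\ref{cube}, for every large multiple $N$ of $4$ the space $L_N$ contains a non-overlapping cube of dimension $\ell>bN$. Connected semialgebraic sets are path connected, so Theorem~\ref{general} applies for large $N$. The map $x\mapsto(\Phi(x)_i)_{i\ge0}$ is then an embedding in $\Ga_\NN$.
\end{proof}

\begin{remark}
The bound on $\mdim(X,T)$ was used only to apply Theorem~\ref{gqt}. Under the other hypotheses of Theorem~\ref{A}, any system which embeds in $\cB(b)$ for some $b<D(\Ga)$ embeds in $\Ga_\NN$.
\end{remark}

\section{Proof of Theorem~\ref{B}}\label{proofB}

The obstruction is the one used in \cite{LT}: a product of $n$ tripods cannot be embedded in $\RR^{2n-1}$. (A tripod is a union of three segments with one common endpoint.) Our target may itself contain products of tripods, so we place tripods at all scales in the source and look where the target is nearly Euclidean. To find such places we count positive barycentric coordinates on average, as in \cite{Mey,Shi}.

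\begin{proposition}\label{poly}
Let $P$ be a compact polyhedron of dimension $\ell$, and let $k$ be an integer with $2k\ge\ell+2$. There is a minimal extension $(Z,S)$ of the dyadic odometer with $\mdim(Z,S)\le k$ which does not embed in $P^\ZZ$.
\end{proposition}

\begin{proof}
Fix $\ep>0$ such that
\begin{equation}\label{count}
\ell+1+4\ep<2k(1-2\ep).
\end{equation}

\smallskip\noindent\textbf{Step 1: the alphabet.}
Divide the unit circle into three equal arcs. Map the $j$-th arc to a tripod by running from the centre to the tip of the $j$-th leg and back. Antipodal points have distinct images, and the map extends to the disc.

Let $K$ be the product of $k$ Sierpi\'nski carpets, so that $\dim K\le k$, and let $B\subset\RR^{2k}$ be the product of $k$ unit discs. Every nonempty open subset of $K$ contains a product of $k$ tripods. So it receives a continuous map $g$ from $B$ with
\begin{equation}\label{antipodal}
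g(z)\ne g(-z)\qquad\text{for all } z\in\partial B.
\end{equation}

\smallskip\noindent\textbf{Step 2: the system.}
We use a standard Toeplitz construction. Let $\Omega$ be the group of dyadic integers, and let $S(\omega,x)=(\omega+1,\sigma x)$ on $\Omega\times K^\ZZ$. An open set $E\subset\Omega$ and a locally constant map $c\colon E\to K$ define a closed invariant set
$$Z(E)=\{(\omega,x)\colon x_i=c(\omega+i)\text{ whenever }\omega+i\in E\},$$
which projects onto $\Omega$. Let $O_1,O_2,\dots$ be a basis of $\Omega\times K^\ZZ$ made of cylinder sets. We construct clopen sets $\emptyset=E_0\subset E_1\subset\cdots$, extending $c$ at each stage.

If $O_j$ misses $Z(E_{j-1})$, put $E_j=E_{j-1}$. Otherwise choose $(\omega,x)$ in the intersection, and $n$ such that $O_j$ restricts only the coordinates $x_i$ with $|i|\le n$. Take a clopen neighbourhood $C_j$ of $\omega$, contained in the projection of $O_j$, so small that:
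\begin{itemize}
\item the sets $C_j+i$, $|i|\le n$, are disjoint and have total Haar measure less than $\ep2^{-j}$;
\item each of them either misses $E_{j-1}$, or lies in $E_{j-1}$ and $c$ is constant on it.
\end{itemize}
Add these sets to $E_{j-1}$ to form $E_j$, and put $c=x_i$ on $C_j+i$. This agrees with the previous values of $c$. Every point of $Z(E_j)$ above $C_j$ lies in $O_j$.

Let $E=\bigcup_jE_j$ and $Z=Z(E)$. Every orbit passes above each $C_j$, so it visits every $O_j$ which meets $Z$. Thus $Z$ is minimal. Moreover, $\mdim(Z,S)\le\dim K\le k$, and $E$ has Haar measure at most $\ep$.

\smallskip\noindent\textbf{Step 3: choice of constants.}
Suppose that $f\colon Z\to P$ is continuous and that $y\mapsto(f(S^iy))_{i\in\ZZ}$ is injective. Triangulate $P$ with vertex set $V$, and let $f_v$, $v\in V$, be the barycentric coordinates of $f$. At each point at most $\ell+1$ of them are positive. Let
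$$\Lambda=\sup_\mu\sum_{v\in V}\mu\{f_v>0\},$$
the supremum being over invariant probability measures. We make the following choices, in this order.
\begin{itemize}
\item An ergodic measure $\mu$ and $\theta>0$ with $\sum_v\mu\{f_v>\theta\}>\Lambda-\ep$.
\item A finite open cover of $K$ so fine that each $f_v$ differs by less than $\theta/2$ at $(\omega,x),(\omega,x')\in Z$ whenever, for every $i$, the letters $x_i$ and $x_i'$ lie in a common member of the cover.
\item For each nonempty member of the cover, a map $g$ from $B$ into it satisfying \eqref{antipodal}; and $\gamma>0$ such that $\dist(g(z),g(-z))\ge\gamma$ on $\partial B$ for all these maps.
\item Numbers $0<\beta<\theta/2$ and $n_1$ with this property: if $y=(\omega,x)$ and $y'=(\omega',x')$ satisfy $|f_v(S^iy)-f_v(S^iy')|\le\beta$ for all $v$ and $|i|\le n_1$, then $\dist(x_0,x_0')<\gamma$. They exist by injectivity and compactness.
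\end{itemize}
The function $y\mapsto\#\{v\colon f_v(y)\ge\beta\}$ is upper semicontinuous, and its integral is at most $\Lambda$ for every invariant measure. Passing to limits of empirical measures, we see that for all large $n$,
\begin{equation}\label{usc}
\#\{(i,v)\in[0,n)\times V\colon f_v(S^iy)\ge\beta\}\le(\Lambda+\ep)n\qquad\text{for every } y\in Z.
\end{equation}
The measure $\mu$ projects to Haar measure. By the ergodic theorem, we may choose $y^*=(\omega,x^*)\in Z$ and a large $n$ for which \eqref{usc} holds and the sets
\begin{align*}
J&=\{(i,v)\in[0,n)\times V\colon f_v(S^iy^*)>\theta\},\\
I&=\{i\in[n_1,n-n_1)\colon\omega+i\notin E\}
\end{align*}
satisfy $(\Lambda-\ep)n\le|J|\le(\ell+1)n$ and $|I|\ge(1-2\ep)n$.

\smallskip\noindent\textbf{Step 4: a coincidence.}
For $i\in I$, let $g_i$ be the map attached to a member of the cover containing $x_i^*$. For $z=(z_i)\in B^I$, let $y(z)\in Z$ be obtained from $y^*$ by replacing $x^*_i$ with $g_i(z_i)$ for all $i\in I$. Define $\xi(z)\in\RR^{[0,n)\times V}$ by
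$$\xi(z)_{i,v}=\max\{0,\ f_v(S^iy(z))-\beta\}.$$
For $(i,v)\in J$ we have $f_v(S^iy(z))>\theta/2>\beta$. So, by \eqref{usc}, the vector $\xi(z)$ has at most $2\ep n$ nonzero entries outside $J$.

Let $t=\lfloor4\ep n\rfloor$. Let $H$ be a linear map to $\RR^{|J|+t}$ which keeps the coordinates in $J$, and applies to the other coordinates a Vandermonde matrix with $t$ rows and distinct nodes. Its kernel contains no nonzero vector having at most $t$ nonzero entries outside $J$. Hence $H\xi(z)=H\xi(-z)$ implies $\xi(z)=\xi(-z)$.

By \eqref{count}, $|J|+t<2k|I|=\dim B^I$. The Borsuk--Ulam theorem therefore gives $z\in\partial(B^I)$ with $\xi(z)=\xi(-z)$. Then $f_v(S^iy(z))$ and $f_v(S^iy(-z))$ differ by at most $\beta$, for all $v$ and $0\le i<n$. By the choice of $\beta$ and $n_1$, we get $\dist(g_i(z_i),g_i(-z_i))<\gamma$ for every $i\in I$. But $z_i\in\partial B$ for some $i$, a contradiction.
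\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Take $N$ so large that $\ell=\dim W_N$ satisfies $(\ell+3)/(2N)<\frac12D(\Ga)+\eta$. Apply Proposition~\ref{poly} to $P=W_N$ and $k=\lceil\ell/2\rceil+1$. Let $(X,T)$ be the tower of height $N$ over $(Z,S)$, so that $X=Z\times\{0,\dots,N-1\}$ and $T^N=S\times\mathrm{id}$. It is minimal, it factors onto the tower over the odometer, and its mean dimension is at most $k/N\le(\ell+3)/(2N)$. An embedding of $(X,T)$ in $\Ga_\ZZ$, read in words of length $N$, would embed $(Z,S)$ in $W_N^\ZZ$.
\end{proof}

\section{Proof of Theorem~\ref{C}}\label{proofC}

Let $M$ be the complete graph on five vertices, realized as the $1$-skeleton of the standard simplex in $\RR^5$. Let $\Ga$ consist of the pairs of points with disjoint supports. Two points involve at most four vertices, so $W_2(x,y)\ne\emptyset$ for all $x,y$. Words which alternate between two disjoint edges show that $\dim W_n=n+1$. Thus $\Ga$ is primitive and $D(\Ga)=1$.

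\subsection{The loop spaces are connected}
Let $a$ be a vertex and $n\ge2$. Sliding each letter to a vertex of its support joins any element of $L_n(a)$ to a loop made of vertices. Two such loops $v,v'$ are joined by the usual recolouring argument. Suppose that they agree before the position $i$, where $0<i<n$, and that $v_i\ne v_i'$. If $v_{i+1}=v_i'$, then $i+1<n$, and we first slide $v_{i+1}$ along an edge to a vertex different from $v_i,v_{i+1},v_{i+2}$. We can then slide $v_i$ to $v_i'$. By induction on $i$, the space $L_n(a)$ is connected.

\subsection{There is no equivariant map}
Let $T$ be a minimal homeomorphism of $S^3$, and let $\mu$ be an invariant probability measure. It has full support. A continuous equivariant map to $\Ga_\NN$ or $\Ga_\ZZ$ would give a continuous map $f\colon S^3\to M$ with
\begin{equation}\label{proper}
f(x)\ne f(Tx)\qquad\text{for all } x.
\end{equation}
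This condition is stable under small perturbations, so we may assume that $f$ is piecewise linear.

Collapsing each connected component of each fibre of $f$ to a point gives a map $g\colon S^3\to G$ onto a finite graph, the Reeb graph of $f$. Its fibres are connected, so preimages of connected sets are connected. By Theorem~\ref{smale}, $G$ is a tree. Let $p\in G$ minimize the mean distance to a point distributed according to $g_*\mu$. Each component of $G\setminus\{p\}$ has measure at most $1/2$, since otherwise moving $p$ slightly into that component would lower the mean distance.

Put $C=g^{-1}(p)$. By \eqref{proper}, the connected set $T^{-1}C$ misses $C$. So it lies in $U=g^{-1}(B)$ for some component $B$ of $G\setminus\{p\}$. The set $S^3\setminus U=g^{-1}(G\setminus B)$ is connected and misses $T^{-1}C$. So it lies in $U'=T^{-1}g^{-1}(B')$ for some component $B'$ of $G\setminus\{p\}$.

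The open sets $U$ and $U'$ cover $S^3$, and each has measure at most $1/2$. Hence both are nonempty and $\mu(U\cap U')=0$. But $S^3$ is connected, so $U\cap U'$ is a nonempty open set and has positive measure. This contradiction proves Theorem~\ref{C}. \qed

\subsection{A remark on the hypotheses}
The obstruction disappears one dimension higher. Let $M$ be the $2$-skeleton of a simplex with seven vertices, again with the relation of having disjoint supports. Each $W_2(x,y)$ is the $2$-skeleton of a nonempty face, so (H1) holds, and $D(\Ga)=2$. By Theorem~\ref{A}, this subshift contains every infinite minimal system of mean dimension less than $1$.

Our results do not cover sources with periodic points, nor the borderline case $\mdim(X,T)=\frac12D(\Ga)$. They also leave open whether the obstruction in Theorem~\ref{C} is the only one.

\begin{question}
Let $\Ga$ be a primitive semialgebraic relation such that $L_n(a)$ is connected for some $a$ and all large $n$. Let $(X,T)$ be an infinite minimal system with $\mdim(X,T)<\frac12D(\Ga)$ which admits a continuous equivariant map to $\Ga_\ZZ$. Does it embed in $\Ga_\ZZ$?
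\end{question}

\end{document}
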